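\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,times}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\def\dq{\mathcal{D}_q}
\def\cA{\mathcal{A}}
\def\cP{\mathcal{P}}
\def\ii{\mathrm{i}}

\begin{document}

\title{A Solution of the Askey problem for the Askey-Wilson operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We classify the polynomials $\{P_n\}_{n=0}^\infty$, orthogonal with respect to a positive measure on the real line, that satisfy
$$\pi(x)\dq^kP_n(x)=\sum_{j=-r}^{s}a_{n,n+j}P_{n+j}(x),$$
where $\dq$ is the Askey-Wilson operator and $k$, $r$, $s$ and the polynomial $\pi(x)$ are arbitrary. If the support is bounded, the measure is a quotient of infinite products on $[-1,1]$ together with finitely many masses. If it is unbounded, finitely many sequences of positive basic hypergeometric masses appear, and their number has a sharp threshold. Below the threshold the measure is unique and explicit. From the threshold on, the moment functional is still explicit, but its weight may have any sign. We use the classification to find the exact exponential growth rate of the extreme zeros of every solution.
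\end{abstract}

\section{Introduction}
Let $\mu$ be a positive measure on $\mathbb{R}$ with infinite support and finite moments, and let $\{P_n\}_{n=0}^\infty$ be its monic orthogonal polynomials, so that $\deg P_n=n$ and
\[\int P_j(x)P_n(x)\,d\mu(x)=0,\qquad j\neq n.\]
These polynomials depend only on the moment functional $u(f)=\int f\,d\mu$. With the convention $P_n=0$ for $n<0$, they obey a recurrence
\begin{equation}\label{ttrr}
xP_n=P_{n+1}+a_nP_n+b_nP_{n-1}.
\end{equation}

Bochner \cite{Bochner} singled out the Jacobi, Laguerre and Hermite polynomials by their differential equations, and Hahn \cite{Hahn} by the orthogonality of their derivatives. Askey (cf. \cite{AC}) asked for all orthogonal polynomials with a structure relation
\[\pi(x)P_n'(x)=\sum_{j=-r}^{s}a_{n,n+j}P_{n+j}(x).\]
For $r=s=1$, Al-Salam and Chihara \cite{AC} found the same three families. The general question has two answers. Maroni \cite{Maroni} showed that the relation amounts to a Pearson equation for $u$, and such functionals are called semiclassical. Bonan, Lubinsky and Nevai \cite{BLN} determined the positive measures themselves. Complex integral representations of semiclassical functionals can be found in \cite{MR}.

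The Askey-Wilson polynomials \cite{AW}, which lie at the top of the classical hierarchy, are attached to the operator
\[\dq f(x)=\frac{f(x(q^{1/2}z))-f(x(q^{-1/2}z))}{x(q^{1/2}z)-x(q^{-1/2}z)},\qquad x=x(z)=\frac{z+z^{-1}}2,\quad 0<q<1.\]
For this operator, Askey's question takes the following form.

\begin{problem}\label{prob}
Given $k\geq1$, find all $\mu$ for which there are a polynomial $\pi(x)\not\equiv0$ and integers $r,s\geq0$ such that
\begin{equation}\label{struct}
\pi(x)\dq^kP_n(x)=\sum_{j=-r}^{s}a_{n,n+j}P_{n+j}(x),\qquad n=0,1,2,\dots.
\end{equation}
\end{problem}

Ismail \cite[Conjectures 24.7.8 and 24.7.9]{Ismail} conjectured that only Askey-Wilson polynomials and their special or limiting cases occur when $k=1$, and when $k=2$ and $\deg\pi\leq4$. This is so for the shortest relations. Al-Salam \cite{AlSalam} and Castillo, Mbouna and Petronilho \cite{CMP} treated $k=1$ with at most three terms, and Kenfack Nangho and Jordaan \cite{KJ} characterized the Askey-Wilson polynomials by the case $k=r=s=2$. For longer relations, Castillo and Mbouna \cite{CM1,CM2} found counterexamples, and in \cite{CM2} they proved an analogue of Maroni's theorem for $k=1$. The semiclassical theory on this lattice goes back to Magnus \cite{Magnus88,Magnus95}, who based it on a difference equation for the Stieltjes function and observed that masses propagate along the lattice. Witte \cite{Witte} studied semiclassical deformations of the Askey-Wilson weight. To our knowledge, the solutions of Problem \ref{prob} have not been determined, even for $k=1$ and bounded support.

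We determine them in \S\ref{s3}, which gives the counterpart of the theorem of Bonan, Lubinsky and Nevai. Put $p=q$ for even $k$ and $p=q^{1/2}$ for odd $k$, and let
\[h(x;a)=(az;p)_\infty(a/z;p)_\infty=\prod_{j=0}^\infty\left(1-2axp^j+a^2p^{2j}\right).\]
The solutions with bounded support are exactly the positive measures that consist of
\begin{equation}\label{intro}
C\,\frac{h(x;\beta_1)\cdots h(x;\beta_I)}{h(x;\alpha_1)\cdots h(x;\alpha_J)}\,\frac{dx}{\sqrt{1-x^2}},\qquad -1<x<1,
\end{equation}
and finitely many masses. An unbounded solution contains, in addition, $N$ sequences of positive masses at points $x(tp^{-i})$, $i\geq0$. We call these sequences ladders. Their masses decay like $p^{mi^2/2}$ for a positive integer $m$. If $2N<m$, then $\mu$ is the sum of these positive pieces. If $2N\geq m$, the moment functional has the same form, but the weight may have any sign and the finitely supported part may be complex. We show that this cannot be avoided. In \S\ref{s4} we deduce that the extreme zeros grow like $p^{-\gamma n}$, where $\gamma$ is $1/N$, $4/(m+2N)$ or $2/m$.

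The main difficulty is the unbounded case, in which the moments need not determine $\mu$ and the Pearson equation cannot be transferred from $u$ to $\mu$. We measure the divergence of the moment series by $m$ constants and prove that positivity of $u$ makes them the moments of a finite positive combination of ladders. These constants are of the kind used by Ramis, Sauloy and Zhang \cite{RSZ} to classify $q$-difference equations. We also borrow from Christiansen's work on the Stieltjes-Wigert problem \cite{Christiansen} the idea of viewing Pearson measures as fixed points of a transformation of all representing measures. The use of canonical products in moment problems is classical (cf. \cite{Akhiezer}).

\section{Preliminaries}\label{s2}
In this section $p$ is any number in $(0,1)$. Write
\[g^*(z)=g(1/z),\qquad \tau_cg(z)=g(cz),\qquad \tau=\tau_p .\]
We identify $\cP=\mathbb{C}[x]$ with the set of $g$ in $\cA=\mathbb{C}[z,z^{-1}]$ that satisfy $g^*=g$. A linear functional $u$ on $\cP$ is extended to $\cA$ by $u(g)=u((g+g^*)/2)$. We put
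\[c_n=u(z^n)=u(T_{|n|}),\qquad n\in\mathbb{Z},\]
where $T_n$ is the Chebyshev polynomial. If $u$ is positive definite and $H\in\cA$, then
\begin{equation}\label{nondeg}
u(Hg)=0\ \text{ for all } g\in\cA\quad\Longrightarrow\quad H=0,
\end{equation}
because the polynomial $HH^*$ is then orthogonal to all of $\cP$.

We call $u$ \emph{bounded} if $|u(f)|\leq C\max_{|x|\leq X}|f(x)|$ for some $C,X$ and all $f\in\cP$. Here and below, such maxima are taken over a complex disc. By Cauchy's estimates, $u$ is bounded if and only if $c_n$ grows at most exponentially. We call $u$ \emph{finitely supported} if it vanishes on the multiples of a nonzero polynomial. This means that $u(f)$ is a finite linear combination of values of $f$ and its derivatives at complex points.

A \emph{Pearson equation in base $p$} is an identity
\begin{equation}\label{pearson}
u(\tau(Ag))=u(Bg),\qquad g\in\cA,
\end{equation}
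with nonzero $A,B\in\cA$. Its \emph{ratio} is $R=B/A$. The pair $(A,B)$ may be multiplied by any nonzero element of $\cA$. Hence the functionals on $\cP$ that satisfy some Pearson equation with ratio $R$ form a vector space $V_R$.

Replacing $g(z)$ by $g(p/z)$ shows that, if a functional $v$ on $\cA$ satisfies \eqref{pearson}, then $g\mapsto v(g^*)$ satisfies it with the pair
\begin{equation}\label{reflect}
\big(B(p/z),\,A(p/z)\big).
\end{equation}
If $u$ satisfies \eqref{pearson} with two pairs $(A,B)$ and $(A_1,B_1)$, then $u(BA_1g)=u(\tau(AA_1g))=u(B_1Ag)$. By \eqref{nondeg}, the ratio of a positive definite functional is therefore unique. It follows, by complex conjugation and \eqref{reflect}, that this ratio has real coefficients and satisfies
\begin{equation}\label{sym}
R(z)R(p/z)=1.
\end{equation}
We call a real rational function satisfying \eqref{sym} \emph{admissible}. For such an $R$, define $m\in\mathbb{Z}$, $\kappa\neq0$ and $\Omega$ by
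\[R(z)\sim\kappa z^{-m}\quad(z\to\infty),\qquad \Omega=\{t\in\mathbb{R}\setminus\{0\}:\ \kappa t^{-m}>0\},\]
and fix $\rho_0\geq1$ such that $R$ has no zeros or poles in $\rho_0<|z|<\infty$.

A \emph{product weight} is a function
\[w(x)=C\,\frac{h(x;\beta_1)\cdots h(x;\beta_I)}{h(x;\alpha_1)\cdots h(x;\alpha_J)},\qquad C,\alpha_j,\beta_i\in\mathbb{C}\setminus\{0\},\quad I,J\geq0.\]
As a function of $z$, it satisfies
\begin{equation}\label{ratio}
\frac{w(z/p)}{w(z)}=\prod_{i=1}^I\frac{1-\beta_iz/p}{1-\beta_i/z}\ \prod_{j=1}^J\frac{1-\alpha_j/z}{1-\alpha_jz/p}.
\end{equation}
Let $W_R$ consist of $0$ and the product weights for which \eqref{ratio} equals $R$. For these weights, $m=J-I$.

\begin{lemma}\label{products}
Let $R$ be admissible. Then $W_R\neq\{0\}$, and $W_R$ contains every function $w$ that is meromorphic on $\mathbb{C}\setminus\{0\}$ and satisfies $w^*=w$ and $w(z/p)=R(z)w(z)$.
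\end{lemma}
\begin{proof}
We have $R(z)=\sigma(z)/\sigma(p/z)$ with $\sigma=1+R$, or with $\sigma=z-p/z$ if $R=-1$. Up to a constant, $\sigma$ is a product of integer powers of $z$ and of factors $1-az/p$. The factor $1-az/p$ contributes the ratio \eqref{ratio} of $h(x;a)$. The factor $z$ contributes $z^2/p$, which is the ratio of $\vartheta_a=h(x;a)h(x;p/a)$ for every $a\neq0$. Hence there is a nonzero $w_0\in W_R$.

For $w$ as in the statement, $w/w_0$ is an even elliptic function of $\log z$, and so is a rational function of the Weierstrass function $\wp$. Comparing zeros and poles shows that each function $\wp-c$ is a constant multiple of some $\vartheta_a/\vartheta_1$. Thus $w\in W_R$.
\end{proof}

For $w\in W_R$, let
\[I_w(f)=\frac1{2\ii}\oint_{|z|=\rho}f\,w\,\frac{dz}z,\qquad f\in\cP,\]
where the circle avoids the poles of $w$. A change of $\rho$ changes $I_w$ by a finitely supported functional. If $w$ has no poles on $[-1,1]$, the choice $\rho=1$ gives $\int_{-1}^1fw\,(1-x^2)^{-1/2}dx$.

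For $m>0$ and $t\in\Omega$ with $|t|>\rho_0$, the \emph{ladder} starting at $t$ is the positive measure
\[J_t=\sum_{i=0}^\infty\omega_i\,\delta_{x(z_i)},\qquad z_i=tp^{-i},\quad \omega_i=R(z_0)R(z_1)\cdots R(z_{i-1}).\]
Its moments are finite, since $\omega_i=p^{mi^2/2+O(i)}$. A \emph{sum of $N$ ladders} is a measure
\[\nu=\lambda_1J_{t_1}+\dots+\lambda_NJ_{t_N},\qquad \lambda_j>0,\quad t_i/t_j\notin p^{\mathbb{Z}}\ \text{ for } i\neq j.\]
For $N=0$ we put $\nu=0$, and in this case $m$ is unrestricted.

\begin{lemma}\label{blocks}
If $R$ is admissible, then $V_R$ contains all finitely supported functionals, all $I_w$ with $w\in W_R$, and all ladders.
\end{lemma}
\begin{proof}
If $u$ vanishes on the multiples of $\phi\in\cP$, choose $(A,B)$ so that $\phi$ divides both $\tau A$ and $B$. Both sides of \eqref{pearson} are then zero.

The extension of $I_w$ to $\cA$ is the average of the integrals over $|z|=\rho$ and $|z|=1/\rho$. We have
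\[\oint_{|z|=\rho}\tau(Ag)\,w\,\frac{dz}z=\oint_{|z|=p\rho}Bg\,w\,\frac{dz}z,\]
and likewise for $1/\rho$. Choose $(A,B)$ so that $Bw$ has no poles in an annulus containing all four circles. Then \eqref{pearson} follows from Cauchy's theorem.

Finally, $J_t(g)=(v(g)+v(g^*))/2$ with $v(g)=\sum_i\omega_ig(z_i)$. Since $\omega_{i+1}A(z_i)=\omega_iB(z_i)$, we have $v(\tau(Ag))=v(Bg)+A(pt)g(pt)$. So $v$ satisfies \eqref{pearson} if we arrange that $A(pt)=0$. By \eqref{reflect} and \eqref{sym}, $g\mapsto v(g^*)$ satisfies a Pearson equation with the same ratio.
\end{proof}

\section{Solving the problem due to Askey}\label{s3}
We first replace the structure relation by a Pearson equation. For first order operators, closely related statements are in \cite{CM2,Magnus95}. Call an operator $L$ on $\cP$ \emph{banded} if, for some $r$ and all $n$, $LP_n$ is a linear combination of $P_{n-r},\dots,P_{n+r}$.

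\begin{lemma}\label{reduce}
Let $L=\sum_jC_j\tau_{q^{j/2}}$ be a finite sum with rational coefficients, $C_{-j}=C_j^*$, that maps $\cP$ into $\cP$. Let $\ell\geq1$ and $p=q^{\ell/2}$.
\begin{itemize}
\item[(i)] If $L$ is banded and $C_\ell\neq0$, then $u$ satisfies a Pearson equation in base $p$.
\item[(ii)] If $u$ satisfies a Pearson equation in base $p$, and $C_j=0$ unless $\ell$ divides $j$, then $\pi(x)L$ is banded for some nonzero polynomial $\pi(x)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The banded operators form an algebra, which contains multiplication by $x$ because of \eqref{ttrr}. Put $x_j=x(q^{j/2}z)$ and $e_j=(q^{j/2}+q^{-j/2})/2$. The map
\[L\longmapsto x^2L-2e_j\,xLx+Lx^2+(e_j^2-1)L\]
multiplies $C_i$ by $(x_i-x_j)(x_i-x_{-j})$, which vanishes identically only for $i=\pm j$. Apply these maps for all $j\neq\pm\ell$ that occur, and then clear denominators with a polynomial in $x$. This gives a banded operator $L_0=a\tau+a^*\tau^{-1}$ with $0\neq a\in\cA$.

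Since $u(L_0P_n)$ and $u(xL_0P_n)$ vanish for large $n$, there are $\phi_0,\phi_1\in\cP$ with $u(L_0f)=u(\phi_0f)$ and $u(xL_0f)=u(\phi_1f)$ for all $f\in\cP$. In terms of $v(g)=2u(a\,\tau g)$, this says that
\[v(f)=u(\phi_0f),\qquad v(x_{-\ell}f)=u(\phi_1f).\]
The function $\zeta=z-z^{-1}$ is a linear combination of $x$ and $x_{-\ell}$. Hence $v(\zeta f)=u(\phi_2f)$ for some $\phi_2\in\cP$. Every $g\in\cA$ has the form $f_0+\zeta f_1$ with $f_0,f_1\in\cP$, and $u$ vanishes on $\zeta\cP$. Therefore
\[v(\zeta g)=u(\phi_2f_0+\phi_0\zeta^2f_1)=u\big((\phi_2+\zeta\phi_0)g\big).\]
This is \eqref{pearson} with $A=2\zeta\,\tau^{-1}a$ and $B=\phi_2+\zeta\phi_0$. By \eqref{nondeg}, $B\neq0$.

(ii) Define $H_0=K_0=1$, $H_{j+1}=H_j\,\tau^{j+1}A$ and $K_{j+1}=B\,\tau^{-1}K_j$. By \eqref{pearson} and induction, $u(H_j\,\tau^jg)=u(K_jg)$ for all $g\in\cA$. Choose a nonzero $\pi(x)\in\cP$ such that $\pi(x)C_{j\ell}=H_jD_j$ with $D_j\in\cA$ for all $j\geq0$. For $f\in\cP$ we get
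\[u\big(f\,\pi(x)C_{j\ell}\,\tau^jP_n\big)=u\big(P_n\,K_j\,\tau^{-j}(fD_j)\big).\]
By orthogonality, this is zero when $\deg f<n-r$, for an $r$ that does not depend on $n$. The term with index $-j$ has the same value. Thus $\pi(x)LP_n$ is orthogonal to all polynomials of degree less than $n-r$. Its degree exceeds $n$ by a bounded amount, so $\pi(x)L$ is banded.
\end{proof}

We now solve the Pearson equation for a fixed admissible $R$. For $u\in V_R$, consider the formal series
\[F(z)=\tfrac12c_0+\sum_{n\geq1}c_nz^{-n}.\]
With $A=\sum A_jz^j$ and $B=\sum B_jz^j$, equation \eqref{pearson} reads
\begin{equation}\label{rec}
\sum_j\left(A_jp^{n+j}-B_j\right)c_{n+j}=0,\qquad n\in\mathbb{Z}.
\end{equation}
This says that the two series
\begin{equation}\label{Feq}
A(z)F(z/p)-B(z)F(z)\qquad\text{and}\qquad A(z)F(p/z)-B(z)F(1/z)
\end{equation}
add up to zero. The first has finitely many positive powers of $z$ and the second has finitely many negative powers. They are therefore equal to $D(z)$ and $-D(z)$, respectively, for some $D\in\cA$.

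\begin{lemma}\label{bounded}
Let $u\in V_R$.
\begin{itemize}
\item[(i)] If $m\leq0$, then $u$ is bounded.
\item[(ii)] If $u$ is bounded, then $u=I_w+\Lambda$ with $w\in W_R$ and $\Lambda$ finitely supported. If $u$ is real, so are $w$ and $\Lambda$.
\item[(iii)] If $u$ is bounded and $u(f^2)\geq0$ for all real $f\in\cP$, then $w$ is finite and nonnegative on $[-1,1]$, and $u$ is given by the measure $w(x)(1-x^2)^{-1/2}dx$ on $[-1,1]$ together with finitely many positive masses on $\mathbb{R}$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) If $m\leq0$, the highest power $z^j$ occurring in $A$ or $B$ has $B_j\neq0$. For large $n$, \eqref{rec} then expresses $c_{n+j}$ through a fixed number of preceding terms with bounded coefficients.

(ii) The series $F$ converges near $\infty$. The identity $BF=A\,\tau^{-1}F-D$ continues it meromorphically to $\mathbb{C}\setminus\{0\}$, and the second expression in \eqref{Feq} equals $-D$ there. Hence $w=(F+F^*)/\pi$ satisfies $w(z/p)=R(z)w(z)$, so that $w\in W_R$ by Lemma \ref{products}. For $f\in\cP$ and a suitable large $\rho$,
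\[u(f)=\frac1{\pi\ii}\oint_{|z|=\rho}fF\,\frac{dz}z,\qquad
I_w(f)=\frac1{2\pi\ii}\left(\oint_{|z|=\rho}+\oint_{|z|=1/\rho}\right)fF\,\frac{dz}z.\]
The difference is a finite sum of residues. The construction preserves reality.

(iii) By Hamburger's theorem, $u$ is given by a positive measure $\mu$, whose support is compact because $u$ is bounded. Choose $0\neq\phi\in\cP$ such that $\Lambda$ vanishes on $\phi\cP$ and $\phi w$ has no poles in $1\leq|z|\leq\rho$. The compactly supported measures $\phi\,d\mu$ and $\phi w(1-x^2)^{-1/2}dx$, the latter on $[-1,1]$, have the same moments and so are equal. This identifies $\mu$ away from the zeros of $\phi$. Since $\mu$ is positive and finite, $w$ is nonnegative and has no poles on $[-1,1]$.
\end{proof}

Suppose from now on that $m>0$. The divergence of $F$ is described by a solution of
\begin{equation}\label{srec}
p^ns_n=\kappa s_{n-m},\qquad n\in\mathbb{Z}.
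\end{equation}
Put $M_n=|\kappa|^{n/m}p^{-n(n+m)/(2m)}$. For every solution of \eqref{srec}, the sequence $s_n/M_n$ has period $2m$. In particular, no nonzero solution is exponentially bounded as $n\to+\infty$. Define
\[Ug(t)=\kappa t^{-m}g(t/p),\qquad
\Theta_n(t)=\sum_{i\in\mathbb{Z}}U^i(t^n)=\sum_{i\in\mathbb{Z}}\kappa^it^{-mi}p^{mi(i-1)/2}(tp^{-i})^n .\]
Then $U\Theta_n=\Theta_n$, and for each $t\neq0$ the sequence $\Theta_n(t)$ solves \eqref{srec}.

\begin{lemma}\label{stokes}
There is a linear map $u\mapsto(s_n(u))_{n\in\mathbb{Z}}$ from $V_R$ to the solutions of \eqref{srec}, taking real functionals to real sequences, such that
\begin{itemize}
\item[(i)] its kernel consists of the bounded elements of $V_R$;
\item[(ii)] $c_n=s_n(u)+o(M_n)$ as $n\to+\infty$;
\item[(iii)] the image of a ladder $J_t$ is a positive multiple of $(\Theta_n(t))_{n\in\mathbb{Z}}$.
\end{itemize}
\end{lemma}
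\begin{proof}
The product
\[G(z)=\prod_{i=0}^\infty\frac{R(zp^{-i})}{\kappa\,(zp^{-i})^{-m}}=\sum_{j=0}^\infty G_jz^{-j},\qquad G_0=1,\]
is holomorphic and has no zeros for $|z|>\rho_0$. It is positive at the real points of this region, and $R(z)G(z/p)=\kappa z^{-m}G(z)$. Since the first series in \eqref{Feq} equals $D$,
\[(GF)(z/p)=\kappa z^{-m}(GF)(z)+\kappa z^{-m}G(z)D(z)/B(z).\]
The last term converges near $\infty$. Writing $GF=\sum_{n\geq0}d_nz^{-n}$, we obtain $p^nd_n=\kappa d_{n-m}+\epsilon_n$ for $n\geq m$, where $\epsilon_n=O(\rho^n)$ for some $\rho$. A particular solution of this recurrence is
\[\tilde d_n=-\sum_{i\geq1}\kappa^{-i}p^{(i-1)n+mi(i-1)/2}\,\epsilon_{n+im}=O(\rho^n).\]
Hence there is exactly one solution $(s_n)$ of \eqref{srec} for which $d_n-s_n$ is exponentially bounded. This defines the map. It is linear and preserves reality. Since $F$ converges if and only if $GF$ does, (i) holds.

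The coefficients of $1/G$ are exponentially bounded and $d_n=O(M_n)$. After enlarging $\rho$, we get $c_n=d_n+O\big(\sum_{j=1}^n\rho^jM_{n-j}\big)$. As $M_n/M_{n-1}\to\infty$, this proves (ii).

For $u=J_t$ we have $c_n=\frac12\sum_i\omega_iz_i^n+O(1)$ for $n\geq0$. Since $G_j=O(\rho_1^j)$ for some $\rho_1<|t|$,
\[\sum_{j\leq n}G_jz_i^{n-j}=z_i^nG(z_i)+O(|t|^n)\]
uniformly in $i$. Thus $d_n=\frac12\sum_{i\geq0}\omega_iG(z_i)z_i^n+O(|t|^n)$. The functional equation of $G$ gives $\omega_iG(z_i)=G(t)\kappa^it^{-mi}p^{mi(i-1)/2}$, and the terms of $\Theta_n(t)$ with $i<0$ add up to $O(|t|^n)$. Therefore $s_n(J_t)=\frac12G(t)\Theta_n(t)$.
\end{proof}

The next lemma is the central step. It uses Haviland's theorem \cite{Haviland}: a linear functional on the real polynomials in two variables that is nonnegative on all polynomials nonnegative on a closed set is given by a positive measure on that set.

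\begin{lemma}\label{key}
If $u\in V_R$ is positive definite, then there is a sum $\nu$ of $N$ ladders, with $0\leq N\leq m$, such that $u-\nu$ is bounded.
\end{lemma}
\begin{proof}
Let $s_n=s_n(u)$ and define a functional $S$ on $\cA$ by $S(z^n)=s_n$. By \eqref{srec}, $S(Ug)=S(g)$.

We first show that $S$ inherits positivity from $u$. Fix a real Laurent polynomial $g=\sum_i\eta_iz^i$. For a large integer $l$, put $n=ml$ and $f=\sum_i\eta_ip^{2li}T_{n+i}$. Then
\[0\leq\frac{2u(f^2)}{M_{2n}}=\sum_{i,j}\eta_i\eta_j\,\frac{p^{2l(i+j)}}{M_{2n}}\left(c_{2n+i+j}+c_{i-j}\right).\]
The terms containing $c_{i-j}$ tend to $0$ as $l\to\infty$. For the others, we use $M_{2n+j}=M_{2n}M_jp^{-2lj}$, Lemma \ref{stokes}(ii) and the periodicity of $s_n/M_n$ to obtain
\[\frac{p^{2lj}c_{2n+j}}{M_{2n}}=M_j\,\frac{c_{2n+j}}{M_{2n+j}}\longrightarrow s_j .\]
Consequently, for all real $g\in\cA$,
\begin{equation}\label{Spos}
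S(g^2)\geq0,\qquad S(\kappa z^{-m}g^2)=S((\tau g)^2)\geq0.
\end{equation}
If $\Omega$ is empty, then $m$ is even and $\kappa<0$. In this case \eqref{Spos} shows that $S$ vanishes on all squares, so $S=0$ and we take $N=0$.

Otherwise $\Omega$ is a half-line (for odd $m$) or $\mathbb{R}\setminus\{0\}$ (for even $m$). A real Laurent polynomial that is nonnegative on $\Omega$ is a sum of terms $g^2$ and $\kappa z^{-m}g^2$. To see this, multiply it by an even power of $z$ and use the usual representation of polynomials that are nonnegative on a line or half-line. Haviland's theorem, applied to the closed set $\{(t,1/t):t\in\Omega\}$, now gives a positive measure $\sigma_0$ on $\Omega$ with $\int t^nd\sigma_0=s_n$ for all $n\in\mathbb{Z}$.

Next we make this measure invariant under $U$. Define positive measures $\sigma_i$ by $\int g\,d\sigma_i=\int U^ig\,d\sigma_0$. They all have the moments $s_n$, and so do the averages $\bar\sigma_l=(\sigma_0+\dots+\sigma_{l-1})/l$. Since the integrals of $t^{2n}+t^{-2n}$ do not depend on $l$, the averages are tight on $\Omega$ and every power of $t$ is uniformly integrable. A subsequence therefore converges weakly to a measure $\sigma$ on $\Omega$ with moments $s_n$. For continuous $g$ with compact support in $\Omega$,
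\[\left|\int(Ug-g)\,d\bar\sigma_l\right|\leq\frac{2s_0\max|g|}l .\]
Hence $\int Ug\,d\sigma=\int g\,d\sigma$ for these $g$, and then for all integrable $g$.

Fix $\rho>\rho_0$ and put $\Delta=\{t\in\Omega:\rho\leq|t|<\rho/p\}$. The sets $p^{-i}\Delta$, $i\in\mathbb{Z}$, partition $\Omega$, so invariance gives
\[s_n=\sum_{i\in\mathbb{Z}}\int_{p^{-i}\Delta}t^n\,d\sigma=\int_\Delta\Theta_n(t)\,d\sigma(t).\]
Thus $(s_0,\dots,s_{m-1})$ is a nonnegative multiple of a point in the convex hull of the compact set $\{(\Theta_0(t),\dots,\Theta_{m-1}(t)):t\in\overline\Delta\}$. By Carath\'eodory's theorem for cones, it is a positive combination of $N\leq m$ of these vectors. Since $U\Theta_n=\Theta_n$, the corresponding points $t_j$ can be taken distinct and in $\Delta$. By \eqref{srec}, the same combination represents $s_n$ for every $n$. Parts (iii) and (i) of Lemma \ref{stokes} complete the proof.
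\end{proof}

It remains to see how the ladders interact with the bounded part. Let $\nu$ be a sum of $N\geq1$ ladders. Put $Q=1/p$ and call $y=\log_Q|x|$ the \emph{level} of $x$. The mass points of $\nu$ have modulus greater than $1$, and distinct mass points satisfy $|\xi-\xi'|\geq c|\xi|$ for some $c>0$. In order of increasing modulus, the $i$th point has level $i/N+O(1)$. A point $\xi$ of level $y$ has mass
\begin{equation}\label{mass}
\nu(\{\xi\})=Q^{-my^2/2+O(y+1)}.
\end{equation}
Let $d=\min\{N,m/2\}$ and let $\xi_i$ be the mass point with number $\lceil iN/d\rceil$. Its level is $y_i=i/d+O(1)$. If $2N\leq m$, the $\xi_i$ are all the mass points. Put
\[E_n(x)=\prod_{i=1}^n\left(1-\frac x{\xi_i}\right),\qquad
\Phi_n(y)=\begin{cases}dy^2,&y\leq n/d,\\ 2ny-n^2/d,&y\geq n/d,\end{cases}\]
for $1\leq n\leq\infty$, and write $E=E_\infty$. Note that $\Phi_n(y)\leq dy^2$.

\begin{lemma}\label{est}
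Uniformly in $n\leq\infty$ and in complex $x$ of level $y\geq0$,
\[|E_n(x)|^2\leq Q^{\Phi_n(y)+O(y+1)}.\]
For each fixed $c>0$, the reverse estimate holds if $|x-\xi_i|\geq c|x|$ for all $i\leq n$. Moreover, $|E_n'(\xi_i)|^2=Q^{dy_i^2+O(y_i+1)}$ for $i\leq n$.
\end{lemma}
\begin{proof}
The difference $\log_Q|1-x/\xi_i|-\max\{y-y_i,0\}$ is $O(Q^{-|y-y_i|})$ when $|y-y_i|\geq1$. For the boundedly many remaining $i$ it is bounded above, and it is bounded below if $|x-\xi_i|\geq c|x|$. The first two claims now follow from
\[2\sum_{i\leq n}\max\{y-y_i,0\}=\Phi_n(y)+O(y+1).\]
For the derivative, apply the same argument at $x=\xi_i$ with the $i$th factor omitted.
\end{proof}

\begin{lemma}\label{sample}
Let $2N\geq m$, $X\geq1$ and $\varepsilon>0$. There is an integer $l$ such that
\[\max_{|x|\leq X}|f(x)|^2\leq\varepsilon\int f^2d\nu\]
for every real polynomial $f$ with at least $l$ zeros in $[-1,1]$, counted with multiplicity.
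\end{lemma}
\begin{proof}
After removing finitely many masses, we may assume that $|x|\geq2X+3$ on the support of $\nu$. There are arbitrarily large circles on which the reverse estimate of Lemma \ref{est} holds with a fixed $c$. On these circles $E$ grows faster than any power. The residue theorem therefore gives, for every polynomial $g$,
\[g(x)=\sum_{i\geq1}\frac{g(\xi_i)}{E'(\xi_i)}\,\frac{E(x)}{x-\xi_i}.\]
The last factor is bounded for $|x|\leq X$, uniformly in $i$. Since $d=m/2$, \eqref{mass} and Lemma \ref{est} show that $\nu(\{\xi_i\})E'(\xi_i)^2\geq Q^{-O(y_i+1)}$. By the Cauchy-Schwarz inequality, there are $C$ and $l_0$ such that
\[\max_{|x|\leq X}|g|^2\leq C\int x^{2l_0}|g|^2d\nu .\]
Write $f=\phi g$, where $\phi$ is monic of degree $l\geq l_0$ with all its zeros in $[-1,1]$. Then $|\phi|\leq(X+1)^l$ for $|x|\leq X$, while $|\phi(x)|\geq|x/2|^{l_0}(2X+2)^{l-l_0}$ on the support of $\nu$. Hence $\max_{|x|\leq X}|f|^2\leq C_14^{-l}\int f^2d\nu$, with $C_1$ independent of $l$ and $f$.
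\end{proof}

We can now give the solution of Problem \ref{prob}.

\begin{theorem}\label{main}
Let $\{P_n\}_{n=0}^\infty$ be orthogonal with respect to a positive measure $\mu$ on $\mathbb{R}$. Let $k\geq1$, and put $p=q$ if $k$ is even and $p=q^{1/2}$ if $k$ is odd. Then {\rm(a)} and {\rm(b)} are equivalent.
\begin{enumerate}
\item[(a)] The structure relation \eqref{struct} holds for some $\pi(x)\not\equiv0$, $r$ and $s$.
\item[(b)] There are an admissible $R$, a real $w\in W_R$ and a sum $\nu$ of $N$ ladders for which one of the following holds.
\begin{enumerate}
\item[(I)] $N=0$ or $2N<m$, the function $w$ is finite and nonnegative on $[-1,1]$, and
\begin{equation}\label{typeI}
d\mu=\mathbf{1}_{[-1,1]}(x)\,\frac{w(x)\,dx}{\sqrt{1-x^2}}+d\nu+d\mu_0,
\end{equation}
where $\mu_0$ is a positive measure with finite, possibly empty, support.
\item[(II)] $0<m/2\leq N\leq m$, and there is a real finitely supported functional $\Lambda$ such that
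\begin{equation}\label{typeII}
\int f\,d\mu=I_w(f)+\int f\,d\nu+\Lambda(f),\qquad f\in\cP.
\end{equation}
\end{enumerate}
\end{enumerate}
In case {\rm(I)}, $\mu$ is the only positive measure with its moments.
\end{theorem}
\begin{proof}
Step 1 reduces (a) to a Pearson equation and proves (b)$\Rightarrow$(a). Step 2 derives \eqref{typeII} from (a), which settles the cases $N=0$ and $2N\geq m$. Step 3 deals with $0<2N<m$.

\medskip\noindent Step 1: With $x_j=x(q^{j/2}z)$, the quotient $(x_j-x_{-j})/(x_1-x_{-1})$ is a nonzero constant for $j\geq1$. By induction on $k$, $\dq^kf$ is therefore a nonzero constant times the divided difference $f[x_{-k},x_{-k+2},\dots,x_k]$. Thus $\pi(x)\dq^k$ has the form required in Lemma \ref{reduce}, with $C_j\neq0$ exactly for $j=-k,-k+2,\dots,k$. Take $\ell=1$ for odd $k$ and $\ell=2$ for even $k$. The lemma shows that (a) holds if and only if $u\in V_R$ for some $R$, which is then admissible. By Lemma \ref{blocks}, (b) implies (a).

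\medskip\noindent Step 2: Assume (a). By Lemmas \ref{bounded}(i) and \ref{key}, there is a sum $\nu$ of $N$ ladders, with $N=0$ or $1\leq N\leq m$, such that $u-\nu$ is a bounded element of $V_R$. Lemma \ref{bounded}(ii) gives \eqref{typeII}. If $N\geq1$ and $2N\geq m$, this is (II). If $N=0$, then $u$ is bounded. Every representing measure then has compact support and so is unique, and Lemma \ref{bounded}(iii) gives (I).

\medskip\noindent Step 3: Suppose that $u-\nu$ is bounded and $0<2N<m$. For large $X$, let $\nu_X$ be the restriction of $\nu$ to $|x|>X$. This is again a sum of $N$ ladders, and $v_X=u-\nu_X\in V_R$ satisfies $|v_X(f)|\leq C\max_{|x|\leq X}|f|$. Form $E_n$ and $E$ from the mass points of $\nu_X$.

Let $f$ be a real polynomial. By \eqref{mass} and Lemma \ref{est}, a point $\xi$ of level $y$ contributes at most
\[f(\xi)^2\,Q^{-(m/2-N)y^2+O(y+1)}\]
to $\int E_n^2f^2d\nu_X$. This bound is summable and independent of $n$, and each contribution is zero for large $n$. Hence $\int E_n^2f^2d\nu_X\to0$, and
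\begin{equation}\label{limit}
v_X(E^2f^2)=\lim_{n\to\infty}\int E_n^2f^2\,d\mu\geq0.
\end{equation}
The function $E$ has no zeros in $|x|\leq X$. Replacing $f$ by the Taylor polynomials of $f/E$, we obtain $v_X(f^2)\geq0$. By Lemma \ref{bounded}(iii), $v_X$ is a positive measure, necessarily supported in $[-X,X]$, and $\tilde\mu=v_X+\nu_X$ has the form \eqref{typeI}. The measure $\tilde\mu$ does not depend on $X$, since increasing $X$ only moves masses from $\nu_X$ to $v_X$.

Finally, \eqref{limit} and Fatou's lemma give $\int E^2f^2d\mu\leq\int E^2f^2dv_X$. Taking $f=x^l$ with $l\to\infty$ shows that $E^2d\mu$ is supported in $[-X,X]$. By Weierstrass approximation, $E^2d\mu\leq E^2dv_X$, so $\mu\leq\tilde\mu$ on $[-X,X]$. As $X$ is arbitrarily large and the total masses agree, $\mu=\tilde\mu$. The measure $\tilde\mu$ was constructed from $u$ alone, so this also proves uniqueness.
\end{proof}

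\begin{corollary}\label{compact}
The orthogonal polynomials of a positive measure with bounded support satisfy a relation \eqref{struct} if and only if the measure consists of \eqref{intro} and finitely many masses.
\end{corollary}
\begin{proof}
The functional is bounded, so necessity follows from Step 1 and Lemma \ref{bounded}(iii). Here $w\neq0$ because the support is infinite. Sufficiency is the case $N=0$ of Theorem \ref{main}.
\end{proof}

\begin{remark}\rm
The Askey-Wilson weight is \eqref{intro} with $p=q$, $(\alpha_j)=(a,b,c,d)$ and $(\beta_i)=(1,-1,q^{1/2},-q^{1/2})$. Corollary \ref{compact} shows how far Ismail's conjectures fail for bounded support: one may change the number and the values of the factors and add masses, and nothing else. In particular, the essential support is always $[-1,1]$.
\end{remark}

\begin{remark}\rm
Let $L$ be any operator as in Lemma \ref{reduce} other than a multiplication operator. This includes all combinations, with polynomial coefficients, of products of $\dq$ and the averaging operator $(\tau_{q^{1/2}}+\tau_{q^{-1/2}})/2$. If $L$ is banded, then Lemma \ref{reduce}(i) and Steps 2 and 3 give (b) in some base $q^{\ell/2}$. More general structure relations on this lattice therefore produce no further kinds of solutions.
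\end{remark}

We do not describe in closed form which $\Lambda$ make the right side of \eqref{typeII} positive definite. The next proposition shows that positivity puts no further restriction on $w$ or $\nu$, and that \eqref{typeII} cannot be improved to \eqref{typeI}. Hence the threshold $2N=m$ is sharp.

\begin{proposition}\label{sharp}
Let $R$ be admissible and let $\nu$ be a sum of $N$ ladders with $2N\geq m>0$.
\begin{itemize}
\item[(i)] For every real $w\in W_R$ and every real finitely supported $\Lambda$, there is a positive measure $\mu_0$ with finite support such that $u=I_w+\nu+\Lambda+\mu_0$ is positive definite and its moment problem is indeterminate.
\item[(ii)] For a suitable $\Lambda$ and $w=0$, this $u$ has no representing measure of the form \eqref{typeI}, whatever the number of ladders.
\end{itemize}
\end{proposition}
\begin{proof}
(i) The functional $v=I_w+\Lambda$ satisfies $|v(f)|\leq C_0\max_{|x|\leq X}|f|$ for some $C_0$ and $X\geq1$. Apply Lemma \ref{sample} with $\varepsilon=1/(4C_0+4)$, and choose distinct points $\zeta_1,\dots,\zeta_l$ in $[-1,1]$. If we subtract from a real polynomial $f$ its Lagrange interpolant at these points, the lemma applies to the difference. This gives
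\[(C_0+1)\max_{|x|\leq X}|f|^2\leq\int f^2d\nu+M\sum_{j=1}^lf(\zeta_j)^2\]
with $M$ independent of $f$. For $\mu_0=M\sum_j\delta_{\zeta_j}$ we obtain $u(f^2)\geq\max_{|x|\leq X}|f|^2$. So $u$ is positive definite, and evaluation at $x=\ii$ is continuous in the norm defined by $u$. The latter is the classical criterion for indeterminacy \cite[Chapter 2]{Akhiezer}.

(ii) Take a nonreal $z_0$ with $|z_0|>\rho_0$, and let $\Lambda=\delta_{x(z_0)}+\delta_{x(\bar z_0)}$. Suppose that a measure $\mu$ of the form \eqref{typeI} represents $u$. Its ratio is $R$, since the ratio of $u$ is unique. Lift $\mu-\nu-\Lambda-\mu_0$ to a measure $\sigma$ in the $z$-plane that is invariant under $z\mapsto1/z$, and put
\[\Gamma(z)=\int\frac{d\sigma(t)}{z-t},\qquad |z|>1,\quad z\notin\mathbb{R}.\]
The poles of $\Gamma$ in this region are exactly $z_0$ and $\bar z_0$. Since $\sigma$ annihilates $\cA$, we have $\int H(t)(z-t)^{-1}d\sigma(t)=H(z)\Gamma(z)$ for $H\in\cA$.

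The proof of Lemma \ref{blocks} remains valid for $g(t)=1/(z-t)$, apart from finitely many values of $z$, because $g$ is bounded on $\mathbb{R}$ and holomorphic in $|t|\leq1$. For this $g$, \eqref{pearson} becomes $\Gamma(z/p)=pR(z)\Gamma(z)$. Hence $z_0/p$ is also a pole, which is a contradiction.
\end{proof}

\section{Extreme zeros of the solutions}\label{s4}
In this section we apply Theorem \ref{main} to the largest modulus $X_n$ of a zero of $P_n$. If $N=0$, then $X_n$ is bounded, so we consider $N\geq1$. Let
\[Y_n(\mu)^2=\max\left\{\int x^2f^2d\mu:\ f \text{ real},\ \deg f\leq n,\ \int f^2d\mu=1\right\}.\]

\begin{lemma}\label{rayleigh}
For $n,l\geq0$ and every real polynomial $f$ of degree at most $n$,
\begin{gather*}
X_{n+1}\leq Y_n(\mu)\leq X_{n+2},\qquad Y_n(\mu)\leq Y_n(x^{2l}\mu)\leq Y_{n+l}(\mu),\\
\int x^{2l}f^2d\mu\leq Y_{n+l}(\mu)^{2l}\int f^2d\mu .
\end{gather*}
\end{lemma}
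\begin{proof}
If $P_{n+1}(\xi)=0$ and $g=P_{n+1}/(x-\xi)$, then $\int xg^2d\mu=\xi\int g^2d\mu$. Hence $|\xi|\leq Y_n$ by the Cauchy-Schwarz inequality. Gauss quadrature with $n+2$ nodes gives $Y_n\leq X_{n+2}$. The sequence $\int x^{2l}f^2d\mu$ is log-convex in $l$, which gives $Y_n(\mu)\leq Y_n(x^{2l}\mu)$. The other two inequalities follow by applying the definition of $Y_{n+l}$ to the polynomials $x^jf$, $j\leq l$.
\end{proof}

\begin{theorem}\label{zeros}
Let $\mu$ be as in Theorem \ref{main}{\rm(b)} with $N\geq1$. Then $\lim_{n\to\infty}X_n^{1/n}=p^{-\gamma}$, where
\[\gamma=\begin{cases}1/N&\text{in case {\rm(I)} with } w=0,\\ 4/(m+2N)&\text{in case {\rm(I)} with } w\neq0,\\ 2/m&\text{in case {\rm(II)}.}\end{cases}\]
\end{theorem}
\begin{proof}
By Lemma \ref{rayleigh}, it suffices to find the limit of $Y_n^{1/n}$. In case (II), $u-\nu$ is bounded, so Lemma \ref{sample} gives an $l$ such that
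\[\tfrac12\int x^{2l}f^2d\nu\leq\int x^{2l}f^2d\mu\leq\tfrac32\int x^{2l}f^2d\nu\]
for all real $f$. By Lemma \ref{rayleigh}, we may therefore replace $\mu$ by $\nu$ in this case. In all three cases, $\mu-\nu$ is now a positive measure with compact support. We refer to case (I) with $w\neq0$ as the mixed case.

Let $K$ be a large even integer. Put $e=\lfloor(m-2N)K/4\rfloor$ in the mixed case and $e=0$ otherwise, and let
\[\Psi(x)=x^eE_{dK}(x),\qquad n=\deg\Psi=e+dK,\qquad Z=(m/2-d)K^2-2eK .\]
In every case $n=K/\gamma+O(1)$, $2n\leq mK$ and $Z\geq0$. In the mixed case and in case (II), $Z=O(K)$. By Lemma \ref{est},
\begin{equation}\label{Psi}
|\Psi(x)|^2\leq Q^{mK^2/2-Z+O(K)}\qquad\text{for $x$ of level } K+O(1).
\end{equation}
We shall use the following observation twice. Suppose that $\deg g\leq n+O(1)$ and $|g|^2\leq Q^{mK^2/2+O(K)}$ on $|x|=Q^K$. The maximum principle for $g/x^{\deg g}$ gives $|g|^2\leq Q^{mK^2/2+mK(y-K)+O(y)}$ at level $y\geq K$. Hence, by \eqref{mass},
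\begin{equation}\label{tail}
|g(\xi)|^2\,\nu(\{\xi\})\leq Q^{-m(y-K)^2/2+O(y)}
\end{equation}
for each mass point $\xi$ of level $y\geq K$.

\medskip\noindent Upper bound: Let $f$ be real with $\deg f<n$ and $\int f^2d\mu=1$. For $|x|>1$,
\[\frac{f(x)}{\Psi(x)}=\sum_{i\leq dK}\frac{f(\xi_i)}{\Psi'(\xi_i)(x-\xi_i)}+\frac1{2\pi\ii}\oint_{|\zeta|=1}\frac{f(\zeta)}{\Psi(\zeta)}\,\frac{d\zeta}{x-\zeta}.\]
The integral vanishes except in the mixed case. In that case $w$ is bounded below by a positive constant on some interval, and expanding $f$ in the Legendre polynomials of this interval shows that $|f|\leq Q^{O(K)}$ on the unit circle. On that circle, $|\Psi|$ has a positive lower bound independent of $K$. For the sum, \eqref{mass} and Lemma \ref{est} give
\[\left|\frac{f(\xi_i)}{\Psi'(\xi_i)}\right|^2\leq Q^{(m/2-d)y_i^2-2ey_i+O(K)}\leq Q^{Z+O(K)},\]
because the exponent is convex in $y_i\in[0,K+O(1)]$ and $Z\geq0$.

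We apply these bounds and \eqref{Psi} on the circle $|x|=2\max\{Q^K,|\xi_{dK}|\}$. This yields $|f|^2\leq Q^{mK^2/2+O(K)}$ for $|x|\leq Q^K$. Fix $\varepsilon>0$. By \eqref{tail}, the points of level greater than $(1+\varepsilon)K$ contribute at most $1$ to $\int x^2f^2d\mu$ when $K$ is large. Thus $Y_{n-1}^2\leq Q^{2(1+\varepsilon)K}+1$. Since $Y_n$ is nondecreasing, $\limsup Y_n^{1/n}\leq Q^\gamma$.

\medskip\noindent Lower bound: In case (I) with $w=0$, let $\chi$ be a fixed nonzero real polynomial that vanishes on the support of $\mu_0$. Otherwise let $\chi=1$. Put $f=\chi\Psi$. We claim that
\begin{equation}\label{norm}
\int f^2d\mu\leq Q^{-Z+O(K)}.
\end{equation}
For the points of level at least $K$, this follows from \eqref{Psi} and from \eqref{tail} with $g=Q^{Z/2}f$. In case (I), the remaining mass points of $\nu$ are zeros of $f$, except for boundedly many of level $K+O(1)$, to which \eqref{Psi} and \eqref{mass} apply. In case (II), each of them contributes at most $Q^{O(K)}$ by Lemma \ref{est}, and $Z=O(K)$. The measure $\mu-\nu$ contributes only in the mixed case. There it gives at most $Q^{O(K)}$, and again $Z=O(K)$. This proves \eqref{norm}.

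On the other hand, $\xi=\xi_{dK+1}$ has level $K+O(1)$, and the reverse estimate of Lemma \ref{est} gives $f(\xi)^2\nu(\{\xi\})\geq Q^{-Z-O(K)}$. By Lemma \ref{rayleigh},
\[Y_{\deg f+l}^{2l}\geq\frac{\int x^{2l}f^2d\mu}{\int f^2d\mu}\geq|\xi|^{2l}\,Q^{-O(K)}.\]
With $l=\lceil\sqrt K\,\rceil$ we get $Y_{\deg f+l}\geq Q^{K-O(\sqrt K)}$, where $\deg f+l=K/\gamma+O(\sqrt K)$. Hence $\liminf Y_n^{1/n}\geq Q^\gamma$.
\end{proof}

The integer $m$ is determined by $u$, and $\gamma>2/m$ in case (I). The cases of Theorem \ref{main} are therefore mutually exclusive. They are summarized in Table \ref{tab}. All four rows occur for $R(z)=p^2/z^4$, where $m=4$. In this example $W_R$ contains the positive weight $[h(x;\ii\sqrt p)h(x;-\ii\sqrt p)]^{-2}$, and the ladders have masses $\omega_i=t^{-4i}p^{2i^2}$.

\begin{table}[!h]
\centering
\caption{The solutions of Problem \ref{prob}}\label{tab}
\smallskip
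\begin{tabular}{|c|c|c|c|}
\hline
Ladders & Weight on $[-1,1]$ & Representation & Growth of $X_n$\\
\hline
$N=0$ & $w\geq0$, $w\neq0$ & unique measure \eqref{typeI} & bounded\\
\hline
$0<2N<m$ & $w=0$ & unique measure \eqref{typeI} & $\gamma=1/N$\\
\hline
$0<2N<m$ & $w\geq0$, $w\neq0$ & unique measure \eqref{typeI} & $\gamma=4/(m+2N)$\\
\hline
$2N\geq m>0$ & any sign & functional \eqref{typeII} & $\gamma=2/m$\\
\hline
\end{tabular}
\end{table}

Since $\gamma$ is rational, the extreme zeros determine $q$ up to a rational power. This leads to a characterization of the rational modifications of the Chebyshev measure.

\begin{corollary}
Let $\log q_1/\log q_2$ be irrational. Then $\{P_n\}_{n=0}^\infty$ satisfies relations \eqref{struct}, of any orders, for both $q=q_1$ and $q=q_2$ if and only if $\mu$ consists of $w(x)(1-x^2)^{-1/2}dx$ on $[-1,1]$, with $w$ rational, and finitely many masses. In that case a relation \eqref{struct} holds for every $q$ and every $k$.
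\end{corollary}
\begin{proof}
Let $p_1,p_2$ be the two bases. If the support were unbounded, Theorem \ref{zeros} would give $p_1^{\gamma_1}=p_2^{\gamma_2}$ with positive rational $\gamma_1,\gamma_2$, which is impossible. By Corollary \ref{compact}, $w$ is a product weight in both bases.

Outside some disc in the $z$-plane, $w$ has the same order at $z$, $z/p_1$ and $z/p_2$. If $z_0$ were a zero or pole outside this disc, so would be every point $z_0p_1^{-i}p_2^j$, $i,j\geq0$, that lies outside the disc. These points have finite accumulation points, which is impossible. Hence $w$ has finitely many zeros and poles as a function of $x$. It is a quotient of entire functions of order zero, so it is rational.

Conversely, $h(x;a)/h(x;ap)=1-2ax+a^2$, so every nonzero rational function is a product weight in every base.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Akhiezer} N. I. Akhiezer, \emph{The Classical Moment Problem}, Oliver and Boyd, Edinburgh, 1965.
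\bibitem{AlSalam} W. A. Al-Salam, \emph{A characterization of the Rogers $q$-Hermite polynomials}, Internat. J. Math. Math. Sci. 18 (1995), 641--647.
\bibitem{AC} W. A. Al-Salam and T. S. Chihara, \emph{Another characterization of the classical orthogonal polynomials}, SIAM J. Math. Anal. 3 (1972), 65--70.
\bibitem{AW} R. Askey and J. Wilson, \emph{Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials}, Mem. Amer. Math. Soc. 54 (1985), no. 319.
\bibitem{Bochner} S. Bochner, \emph{\"Uber Sturm-Liouvillesche Polynomsysteme}, Math. Z. 29 (1929), 730--736.
\bibitem{BLN} S. Bonan, D. S. Lubinsky and P. Nevai, \emph{Orthogonal polynomials and their derivatives, II}, SIAM J. Math. Anal. 18 (1987), 1163--1176.
\bibitem{CM1} K. Castillo and D. Mbouna, \emph{A counterexample to a conjecture of M. Ismail}, arXiv:2206.08375.
\bibitem{CM2} K. Castillo and D. Mbouna, \emph{Epilegomena to the study of semiclassical orthogonal polynomials}, arXiv:2307.10331.
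\bibitem{CMP} K. Castillo, D. Mbouna and J. Petronilho, \emph{A characterization of continuous $q$-Jacobi, Chebyshev of the first kind and Al-Salam Chihara polynomials}, J. Math. Anal. Appl. 514 (2022), 126358.
\bibitem{Christiansen} J. S. Christiansen, \emph{The moment problem associated with the Stieltjes-Wigert polynomials}, J. Math. Anal. Appl. 277 (2003), 218--245.
\bibitem{Hahn} W. Hahn, \emph{\"Uber die Jacobischen Polynome und zwei verwandte Polynomklassen}, Math. Z. 39 (1935), 634--638.
\bibitem{Haviland} E. K. Haviland, \emph{On the momentum problem for distribution functions in more than one dimension. II}, Amer. J. Math. 58 (1936), 164--168.
\bibitem{Ismail} M. E. H. Ismail, \emph{Classical and Quantum Orthogonal Polynomials in One Variable}, Cambridge University Press, 2005.
\bibitem{KJ} M. Kenfack Nangho and K. Jordaan, \emph{A characterization of Askey-Wilson polynomials}, Proc. Amer. Math. Soc. 147 (2019), 2465--2480; arXiv:1711.03349.
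\bibitem{Magnus88} A. P. Magnus, \emph{Associated Askey-Wilson polynomials as Laguerre-Hahn orthogonal polynomials}, Lecture Notes in Math. 1329, Springer, 1988, 261--278.
\bibitem{Magnus95} A. P. Magnus, \emph{Special nonuniform lattice (snul) orthogonal polynomials on discrete dense sets of points}, J. Comput. Appl. Math. 65 (1995), 253--265.
\bibitem{MR} F. Marcell\'an and I. A. Rocha, \emph{Complex path integral representation for semiclassical linear functionals}, J. Approx. Theory 94 (1998), 107--127.
\bibitem{Maroni} P. Maroni, \emph{Prol\'egom\`enes \`a l'\'etude des polyn\^omes orthogonaux semi-classiques}, Ann. Mat. Pura Appl. 149 (1987), 165--184.
\bibitem{RSZ} J.-P. Ramis, J. Sauloy and C. Zhang, \emph{Local analytic classification of $q$-difference equations}, Ast\'erisque 355 (2013).
\bibitem{Witte} N. S. Witte, \emph{Semi-classical orthogonal polynomial systems on non-uniform lattices, deformations of the Askey table and analogs of isomonodromy}, Nagoya Math. J. 219 (2015), 127--234.
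\end{thebibliography}

\end{document}
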